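# Off-shell massive $N=1$ supermultiplets with arbitrary superspins in $AdS_4$

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct off-shell superfield actions for massive $N=1$ supermultiplets of any integer or half-integer superspin $j$ in $AdS_4$. The actions are gauge invariant, contain at most four spinor derivatives, and are built from the superfields of the massless multiplets with superspins $j, j-\frac12,\dots,0$. All coefficients are given in closed form. At special values of the mass we obtain off-shell actions for partially massless supermultiplets of every superspin and depth.

## Introduction

The Lagrangian of a massive spin-$s$ particle can be written as a deformed sum of massless Lagrangians with spins $s,s-1,\dots$, without losing any of their gauge symmetries. In (anti-)de Sitter space this description also exhibits the partially massless fields, which appear when a coupling between neighbouring spins vanishes [1]. Zinoviev [2] applied the same idea to $N=1$ supersymmetry in flat space and assembled the massive supermultiplet of any superspin from massless ones. His construction is in components, and the superalgebra closes only on shell. It was later extended, again on shell, to $AdS_4$ [3] and to the partially massless supermultiplets [4] classified in [5].

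Off-shell actions for massless supermultiplets have long been known, both in flat space [6] and in $AdS_4$ [7]. The massive case is harder. In flat superspace there are models with superspins 1 and 3/2 (see [8]), and Koutrolikos [9] found an action without gauge symmetry for any half-integer superspin. Kaluza–Klein reduction has recently given gauge invariant actions in flat space for three-dimensional multiplets [10] and for four-dimensional $N=2$ BPS multiplets [11]. The corresponding four-dimensional $N=1$ problem is listed as open in [11]. In $AdS_4$, where the off-shell problem was raised in [3], the on-shell superfields are known for all superspins [12], but the massive actions known to us stop at superspin 1 [12].

Here we solve the problem in $AdS_4$. For each superspin $j>0$ and lowest energy $E_0=E+1$ we give a real, local, gauge invariant superfield action, eq. (26), with the following properties.

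* For $E>j$, the whole unitary massive range, its solutions modulo gauge transformations form exactly one massive supermultiplet.
* For positive $E=j,j-1,\dots$ it splits into two actions. One describes the massless or partially massless supermultiplet, and the other its Goldstone multiplet.

The tower of massless multiplets is taken from [2]. The device of joining longitudinal and transverse superfields into unconstrained ones comes from the massless theory of Gates, Kuzenko and Sibiryakov [13]. The new ingredient is a pair of operators $A$ and $B$, each of which commutes with the square of the other. This property reduces the proof of gauge invariance to one line.

We begin with two examples. Sections 3 and 4 supply the operator identities and the massless actions, and Section 5 gives the general action. Its spectrum is found in Sections 6 and 7 for integer and half-integer superspins. Section 8 treats the partially massless cases.

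## 1. Superspin 1

We use the conventions of [7] and set the curvature parameter $\mu$ to 1. The symbol $\int$ denotes the full superspace integral. All indices in a product are contracted, and symmetrization has unit weight.

A bosonic superfield with $k$ symmetric undotted and $k$ symmetric dotted indices is said to have *level* $k$. It is *longitudinal* if $\bar D_{(\dot\alpha}G_{\alpha(k)\dot\alpha(k))}=0$, and *transverse* if $\bar D^{\dot\beta}\Gamma_{\alpha(k)\dot\beta\dot\alpha(k-1)}=0$. At level 0 these words mean chiral and $(\bar D^2-4)\Gamma=0$, respectively. We write $\Delta=D^\alpha(\bar D^2-4)D_\alpha$. For transverse $\Gamma$ of level $k-1$ and longitudinal $G$ of level $k$ we define

$$
T\Gamma=-c_k\,\bar D_{(\dot\alpha}D_{(\alpha}\bar\Gamma_{\alpha(k-1))\dot\alpha(k-1))},\qquad
TG=-c_k\,\bar D^{\dot\beta}D^{\beta}\bar G_{\beta\alpha(k-1)\dot\beta\dot\alpha(k-1)},\qquad
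c_k=\frac i2\sqrt{\frac k{k+1}} . \tag{1}
$$

Then $T\Gamma$ is longitudinal and $TG$ is transverse. On chiral scalars $T=0$.

Massive superspin 1 requires three massless multiplets. Superspin 1 is described by a longitudinal $G_{\alpha\dot\alpha}$ and a real scalar $H'$, superspin 1/2 by a real scalar $H$, and superspin 0 by a chiral $\Phi$. With $p=\sqrt{E+1}$ and $q=\sqrt{E-1}$, the action is

$$
\begin{aligned}
S=\int\Big\{&-2G\bar G-E\,{\rm Re}\,G^2+H(\tfrac18\Delta+2)H-H'(\tfrac18\Delta+2)H'+\Phi\bar\Phi+E\,{\rm Re}\,\Phi^2\\
&-2\,{\rm Re}\big[\sqrt2\,\Phi\,(pH+iqH')-TG\,(qH+ipH')\big]\Big\}.
\end{aligned}\tag{2}
$$

As a special case of Section 5, it is invariant under

$$
\delta G=T\gamma,\qquad \delta\Phi=\sqrt2\,g,\qquad
\delta H=p\,{\rm Re}\,g-q\,{\rm Re}\,\gamma,\qquad
\delta H'=q\,{\rm Im}\,g-p\,{\rm Im}\,\gamma, \tag{3}
$$

where $g$ is chiral and $\gamma$ is a transverse scalar.

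The equations of motion are solved from the bottom up. The parameter $g$ removes $\Phi$. The equation for $\Phi$ then says that $pH+iqH'$ is transverse, so $\gamma$ removes both $H$ and $H'$. Their equations in turn give $TG=0$. Only $G$ survives, and it obeys a Dirac-type equation.

## 2. Superspin 3/2

Now we add the linearized supergravity multiplet, which consists of a real $H_{\alpha\dot\alpha}$ and a transverse scalar $\Gamma$, with a longitudinal parameter $g_{\alpha\dot\alpha}$. Put $t_0=\sqrt{E^2-1/4}$ and $t_1=\sqrt{E^2-9/4}$. The action and its gauge transformations are

$$
\begin{aligned}
S=\int\Big\{&-H^{\alpha\dot\alpha}(\tfrac18\Delta+\tfrac12)H_{\alpha\dot\alpha}+4H^{\alpha\dot\alpha}{\rm Re}\,(T\Gamma)_{\alpha\dot\alpha}-(t_1H_{\alpha\dot\alpha}-2\,{\rm Re}\,G_{\alpha\dot\alpha})^2\\
&+H(\tfrac18\Delta+t_0^2)H-H'(\tfrac18\Delta+t_0^2)H'+\Phi\bar\Phi-\Gamma\bar\Gamma+2\,{\rm Re}\,(\Phi^2+\Gamma^2)\\
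&-2\,{\rm Re}\big[t_0\Phi\,(\sqrt3H+iH')-(TG-t_1\Gamma)(H+i\sqrt3H')\big]\Big\},
\end{aligned}\tag{4}
$$

$$
\begin{gathered}
\delta H_{\alpha\dot\alpha}=2\,{\rm Re}\,g_{\alpha\dot\alpha},\qquad
\delta G_{\alpha\dot\alpha}=(T\gamma)_{\alpha\dot\alpha}+t_1g_{\alpha\dot\alpha},\qquad
\delta\Gamma=Tg_{\alpha\dot\alpha}-t_1\gamma,\\
\delta H=\sqrt3\,{\rm Re}\,g-{\rm Re}\,\gamma,\qquad
\delta H'={\rm Im}\,g-\sqrt3\,{\rm Im}\,\gamma,\qquad \delta\Phi=t_0\,g .
\end{gathered}\tag{5}
$$

The same elimination now takes one more step and leaves a transverse $H_{\alpha\dot\alpha}$. At $E=3/2$ the supergravity multiplet decouples, and the rest is (2) with $E=2$. Both features persist for all superspins.

## 3. Superfields in $AdS_4$

### 3.1 Spinor derivatives

The covariant derivatives obey

$$
\{D_\alpha,\bar D_{\dot\alpha}\}=-2iD_{\alpha\dot\alpha},\qquad
\{D_\alpha,D_\beta\}=-4M_{\alpha\beta},\qquad
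[D_\alpha,D_{\beta\dot\beta}]=i\varepsilon_{\alpha\beta}\bar D_{\dot\beta},
$$

and the conjugate relations. Here $M_{\alpha\beta}\psi_\gamma=\varepsilon_{\gamma(\alpha}\psi_{\beta)}$, $D^2=D^\alpha D_\alpha$ and $\bar D^2=\bar D_{\dot\alpha}\bar D^{\dot\alpha}$. Evaluating $[D^\beta,\{D_\beta,\bar D_{\dot\alpha}\}]$ gives

$$
D^2\bar D_{\dot\alpha}+\bar D_{\dot\alpha}D^2+2D^\beta\bar D_{\dot\alpha}D_\beta=4\bar D_{\dot\alpha}. \tag{6}
$$

Multiply (6) by $\bar D^{\dot\alpha}$ on the right, and its conjugate by $D^\alpha$ on the left. The two results show that $\Delta$ is real on superfields of any Lorentz type:

$$
\Delta=-D^2\bar D^2-2D^\alpha\bar D_{\dot\beta}D_\alpha\bar D^{\dot\beta}=\bar D_{\dot\alpha}(D^2-4)\bar D^{\dot\alpha}. \tag{7}
$$

For a superfield of type $(m,n)$, with $m$ undotted and $n$ dotted indices, put

$$
d_+\phi=D_{(\alpha}\phi_{\alpha(m))\dot\alpha(n)},\qquad
d_-\phi=m\,D^\beta\phi_{\beta\alpha(m-1)\dot\alpha(n)},\qquad K=\tfrac12D^2-1 .
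$$

Such index-free operators were used in [14]. Let $C$ be complex conjugation, and define $\bar d_\pm=Cd_\pm C$ and $\bar K=CKC$. Recall that $\overline{D_\alpha\phi}=\pm\bar D_{\dot\alpha}\bar\phi$, with the lower sign for fermionic $\phi$. Thus $\bar d_\pm$ contain a sign that depends on the statistics of their argument.

From $D_\alpha D_\beta=\frac12\varepsilon_{\alpha\beta}D^2-2M_{\alpha\beta}$ one obtains

$$
d_\pm^2=0,\qquad d_+d_-=m(m+1-K),\qquad d_-d_+=(m+2)(m+1+K), \tag{8}
$$

$$
K^2=(m+1)^2,\qquad d_\pm K=\pm(m+1)d_\pm,\qquad Kd_+=-(m+2)d_+,\qquad Kd_-=m\,d_- . \tag{9}
$$

In these formulas $m$ refers to the superfield on which the whole product acts. Their conjugates express the known decomposition of a superfield into longitudinal and transverse parts [15, 7].

Let $O$ be any covariant operator without free undotted indices. The identity $D_\beta OD_\gamma-D_\gamma OD_\beta=\varepsilon_{\beta\gamma}D^\delta OD_\delta$ gives

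$$
(m+1)\,D^\gamma OD_\gamma=d_-Od_+-d_+Od_- . \tag{10}
$$

Take $O=\bar d_+$ and use (6), remembering that $\bar d_+$ acts here on a superfield of reversed statistics. The right-hand side of (10) becomes $(m+1)(K\bar d_++\bar d_+K)$. After conjugation,

$$
\bar d_-d_+\bar d_+-\bar d_+d_+\bar d_-=(n+1)(\bar Kd_++d_+\bar K). \tag{11}
$$

### 3.2 Two central operators

On complex superfields of level $k$, the operator $J=-\bar K/(k+1)$ squares to 1. It equals $+1$ on the space $U_k$ of longitudinal superfields and $-1$ on the space $V_k$ of transverse ones. The projectors are $\pi_\pm=\frac12(1\pm J)$. We regard all spaces as real and use the nondegenerate form

$$
\langle\phi,\psi\rangle=\sum_k(-1)^k\,{\rm Re}\int\phi_k\psi_k . \tag{12}
$$

The operators $J$ and $C$ are symmetric for this form. Two integrations by parts in (1) show that $T$ is symmetric too. Define

$$
X=\tfrac{k+1}2(JC+CJ)=-\tfrac12(K+\bar K)C,\qquad
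Y=-\tfrac18\Delta+\tfrac12(k+1)^2-\tfrac14 . \tag{13}
$$

Both are symmetric. The whole construction rests on two facts:

$$
T^2=(k+\tfrac12)^2-Y\quad\text{on }V_{k-1}\oplus U_k, \tag{14}
$$

$$
X\text{ and }Y\text{ commute with }J,\ C,\ T\text{ and with each other}. \tag{15}
$$

**Proof of (14).** For $\Gamma\in V_{k-1}$ and $G\in U_k$ with $k\ge1$, definition (1) reads

$$
T\Gamma=c_k\,\bar d_+d_+\bar\Gamma,\qquad TG=c_kk^{-2}\,\bar d_-d_-\bar G .
$$

Hence

$$
T^2\Gamma=\frac{\bar d_-d_-d_+\bar d_+\Gamma}{4k(k+1)},\qquad
T^2G=\frac{\bar d_+d_+d_-\bar d_-G}{4k(k+1)} .
$$

Now use the last form of $\Delta$ in (7) and the conjugate of (10). Eliminate $K$ by (8), and note that $\bar d_-\bar d_+\Gamma=2k(k+1)\Gamma$ and $\bar d_+\bar d_-G=2k(k+1)G$. This gives

$$
\Delta\Gamma=\tfrac2k\,\bar d_-(K-1)\bar d_+\Gamma=\big[8T^2-4(k+1)^2\big]\Gamma,\qquad
\Delta G=-\tfrac2{k+1}\,\bar d_+(K-1)\bar d_-G=\big[8T^2-4k^2\big]G .
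$$

Substitution in (13) yields (14). For $k=0$ both $\Delta$ and $T$ vanish on $U_0$, and (14) holds as well.

**Proof of (15).** By (14), $Y$ preserves $U_k$ and $V_k$ and commutes with $T$. By (7) it commutes with $C$, and therefore with $X$. The operator $X$ commutes with $J$ and $C$ because $J^2=C^2=1$.

It remains to compare $XT$ and $TX$. Let $\Gamma\in V_{k-1}$. Since $\bar c_k=-c_k$, eqs. (8) and (9) give

$$
XT\Gamma=\tfrac{c_k}2(K+\bar K)\,d_+\bar d_+\Gamma=-\tfrac{c_k}{2k}\,\bar d_+\bar d_-d_+\bar d_+\Gamma .
$$

By (11) and (9), $\bar d_+\bar d_-d_+\bar d_+\Gamma=2k^2\,\bar d_+d_+\Gamma$. So $XT\Gamma=-kc_k\,\bar d_+d_+\Gamma$. On the other hand,

$$
TX\Gamma=-\tfrac{c_k}2\,\bar d_+d_+(K+\bar K)\Gamma=-kc_k\,\bar d_+d_+\Gamma .
$$

Thus $XT=TX$ on $V_{k-1}$. Transposition gives the same on $U_k$, which completes the proof.

We also need the Casimir operator [12], which commutes with all covariant derivatives. At level $k$ it is $\mathbb Q=\Box+\frac14(D^2+\bar D^2)+k(k+2)$. Expanding $8\Box=\{D^\alpha,\bar D^{\dot\alpha}\}\{D_\alpha,\bar D_{\dot\alpha}\}$ with the help of (7) gives

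$$
8\Box=-\Delta+\tfrac12\{D^2,\bar D^2\}-4(D^2+\bar D^2),
$$

and hence

$$
\mathbb Q=X^2+Y-\tfrac54 . \tag{16}
$$

The following description of massive multiplets is taken from [12]. Let a superfield of type $(m,n)$ and its conjugate both be transverse, put $j=\frac12(m+n+1)$, and suppose that

$$
\mathbb Q=E_0(E_0-2)+j(j+1)=E^2+(j+\tfrac12)^2-\tfrac54 . \tag{17}
$$

With a reality condition and the usual boundary conditions, such an *on-shell superfield* carries the multiplet

$$
D(E_0+\tfrac12,j+\tfrac12)\oplus D(E_0,j)\oplus D(E_0+1,j)\oplus D(E_0+\tfrac12,j-\tfrac12). \tag{18}
$$

This multiplet is massive and unitary for $E>j$.

## 4. Massless supermultiplets

From now on a subscript denotes the level.

**Superspin $k+\frac12$.** The fields are a real $H_k$ and $\Gamma_{k-1}\in V_{k-1}$, the latter being absent for $k=0$. The gauge parameter is $g_k\in U_k$. The action is

$$
S=(-1)^k\!\int\Big\{H\big[(k+\tfrac12)^2-Y\big]H+k\,\Gamma\bar\Gamma-(k+1)\,{\rm Re}\,\Gamma^2-2\sqrt{2k+2}\,H\,{\rm Re}\,T\Gamma\Big\}, \tag{19}
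$$

with $\delta H=\sqrt{2k+2}\,{\rm Re}\,g$ and $\delta\Gamma=Tg$.

**Superspin $k\ge1$.** The fields are $G_k\in U_k$ and a real $H'_{k-1}$. The gauge parameter is $\gamma_{k-1}\in V_{k-1}$. The action is

$$
S=(-1)^k\!\int\Big\{H'\big[(k+\tfrac12)^2-Y\big]H'+(k+1)\,G\bar G+k\,{\rm Re}\,G^2+2\sqrt{2k}\,H'\,{\rm Im}\,TG\Big\}, \tag{20}
$$

with $\delta G=T\gamma$ and $\delta H'=-\sqrt{2k}\,{\rm Im}\,\gamma$. Superspin 0 is described by a chiral $G_0$ alone.

After the rescalings $\Gamma\to-i\sqrt{2/k}\,\Gamma$ and $G\to\sqrt{2/(k+1)}\,G$, the actions (19) and (20) become $2^k$ times the Kuzenko–Sibiryakov actions, eqs. (3.4) and (4.4) of [7].

## 5. Massive supermultiplets

### 5.1 The action

Take the fields and parameters of the massless multiplets with superspins $0,\frac12,\dots,j$, and set all others to zero. Collect them into

$$
W_k=G_k+\Gamma_k,\qquad Z_k=H_k+iH'_k,\qquad \xi_k=g_k+\gamma_k .
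$$

Except at the top of the tower, these are unconstrained complex superfields. Introduce two numbers,

$$
(a,b)=(s+\tfrac12,\,E)\ \text{ for } j=s,\qquad (a,b)=(E,\,s+1)\ \text{ for } j=s+\tfrac12, \tag{21}
$$

and the coefficients

$$
t_k=\sqrt{a^2-(k+\tfrac12)^2},\qquad p_k=\sqrt{b+k+1},\qquad q_k=\sqrt{b-k-1}. \tag{22}
$$

As we shall see, $t_k$ couples the multiplets $k$ and $k+\frac12$, while $q_k$ couples $k+\frac12$ and $k+1$. We call these coefficients *links*. The choice (21) makes the link above the multiplet $j$ vanish. For $E>j$, which we assume until Section 8, all lower links are real and nonzero.

Define the symmetric operators

$$
A=T+t_kJ\ \text{ on }V_{k-1}\oplus U_k,\qquad
B=\tfrac12(p_k+q_k)J+\tfrac12(p_k-q_k)C\ \text{ on level }k .
$$

Since $TJ=-JT$, eqs. (13) and (14) give

$$
A^2=a^2-Y,\qquad B^2=b+X . \tag{23}
$$

The gauge transformations are $\delta W=A\xi$ and $\delta Z=B\xi$. Explicitly,

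$$
\begin{aligned}
\delta G_k&=T\gamma_{k-1}+t_kg_k,&\qquad \delta H_k&=p_k\,{\rm Re}\,g_k-q_k\,{\rm Re}\,\gamma_k,\\
\delta\Gamma_{k-1}&=Tg_k-t_k\gamma_{k-1},& \delta H'_k&=q_k\,{\rm Im}\,g_k-p_k\,{\rm Im}\,\gamma_k .
\end{aligned}\tag{24}
$$

Because the last link vanishes, they generate no fields outside the tower. The action is

$$
S=\langle W,(b+X)W\rangle+\langle Z,(a^2-Y)Z\rangle-2\langle AW,BZ\rangle . \tag{25}
$$

Its gauge variation is

$$
\tfrac12\delta S=\big[\langle W,(b+X)A\xi\rangle-\langle AW,B^2\xi\rangle\big]+\big[\langle Z,(a^2-Y)B\xi\rangle-\langle A^2\xi,BZ\rangle\big].
$$

Each bracket vanishes by (15), (23) and the symmetry of $A$ and $B$.

To write the action out, let $w_k^\pm$ be the longitudinal and transverse parts of $AW$, and introduce two combinations of the real superfields:

$$
w_k^+=T\Gamma_{k-1}+t_kG_k,\qquad w_k^-=TG_{k+1}-t_{k+1}\Gamma_k,
$$

$$
Z_k^+=p_kH_k+iq_kH'_k,\qquad Z_k^-=q_kH_k+ip_kH'_k .
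$$

The longitudinal and transverse parts of $BZ$ are $u_k^\pm=\pm\pi_\pm Z_k^\pm$. The projectors drop out under the integral, and we obtain

$$
\boxed{\begin{aligned}
S=\sum_{k=0}^s(-1)^k\!\int\Big\{&H_k(a^2-Y)H_k-H'_k(a^2-Y)H'_k+(k+1)(G_k\bar G_k-\Gamma_k\bar\Gamma_k)\\
&+b\,{\rm Re}\,(G_k^2+\Gamma_k^2)-2\,{\rm Re}\,(w_k^+Z_k^+-w_k^-Z_k^-)\Big\}.
\end{aligned}}\tag{26}
$$

This action is real and contains at most four spinor derivatives. It is written in terms of off-shell superfields, so supersymmetry is manifest. For $j=1$ and $j=3/2$ it gives (2) and (4).

### 5.2 Equations of motion

Varying (25) gives $(b+X)W=ABZ$ and $(a^2-Y)Z=BAW$. Both right-hand sides lie in the spaces of the fields, so no further projection is needed. Level by level, the equations are

$$
(b+X)G_k=Tu^-_{k-1}+t_ku_k^+,\qquad (b+X)\Gamma_{k-1}=Tu_k^+-t_ku^-_{k-1}, \tag{27}
$$

$$
(a^2-Y)Z_k=B(w_k^++w_k^-). \tag{28}
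$$

Under gauge transformations, $\delta u=(b+X)\xi$ and $\delta w=(a^2-Y)\xi$.

Consider two conditions on a solution:

* $({\rm I}_k)$: the fields $G_l$, $\Gamma_{l-1}$, $Z_l$ vanish for $l<k$, and $w^-_{k-1}=0$.
* $({\rm II}_k)$: the fields $G_l$, $\Gamma_{l-1}$ vanish for $l\le k$, the fields $Z_l$ vanish for $l<k$, and $Z_k^+$ is transverse.

The condition $({\rm I}_0)$ is empty. Two steps lead up the tower.

**From $({\rm I}_k)$ to $({\rm II}_k)$, if $t_k\ne0$.** The transformation with $g_k=-G_k/t_k$ removes $G_k$ and preserves $({\rm I}_k)$. Then $w^-_{k-1}=0$ gives $\Gamma_{k-1}=0$. The first equation in (27) gives $u_k^+=0$, which means that $Z_k^+$ is transverse.

**From $({\rm II}_k)$ to $({\rm I}_{k+1})$, if $q_k\ne0$.** Since $Z_k^+$ is transverse, we may take $\gamma_k=Z_k^+/(p_kq_k)$. By (24) this removes both $H_k$ and $H'_k$, and otherwise changes only $\Gamma_k$ and $G_{k+1}$. As $w_k^+=0$, eq. (28) becomes

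$$
q_k\,{\rm Re}\,w_k^-+ip_k\,{\rm Im}\,w_k^-=0 .
$$

Hence $w_k^-=0$.

Both steps are local, and together they fix the gauge completely. Indeed, the conditions $\delta G_0=0$, $\delta Z_0=0$, $\delta G_1=0,\dots$ force $g_0,\gamma_0,g_1,\dots$ to vanish in turn.

## 6. Integer superspin

Let $j=s\ge1$, so that $t_s=0$. The steps of Section 5.2 lead to $({\rm I}_s)$, where only $G_s$ remains. It obeys

$$
TG_s=0,\qquad (E+X)G_s=0 . \tag{29}
$$

Conversely, if $G_s$ obeys (29) and all other fields vanish, then $AW=0$ and all equations hold. So the solutions modulo gauge transformations correspond one-to-one to the solutions of (29).

To identify them, put $\Psi=\bar d_-G_s$, a transverse superfield of type $(s,s-1)$. This change of variables is invertible: $G_s=\bar d_+\Psi/[2s(s+1)]$. The first equation in (29) says that $d_-\Psi=0$, so $\bar\Psi$ is transverse too. Applying $\bar d_-$ to the second and using (9) gives $2sE\Psi=-\bar d_-d_+\bar\Psi$, that is,

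$$
iD_{(\alpha}{}^{\dot\beta}\bar\Psi_{\alpha(s-1))\dot\beta\dot\alpha(s-1)}=E\,\Psi_{\alpha(s)\dot\alpha(s-1)} . \tag{30}
$$

By (14) and (29), $Y=(s+\frac12)^2$ and $X^2=E^2$ on $G_s$, so (16) gives (17). Thus $\Psi$ is an on-shell superfield, and the Majorana equation (30) is its reality condition.

The theory therefore describes exactly one multiplet (18). Since only one irreducible multiplet propagates, the only sign to be chosen is the overall one. We have chosen it so that the kinetic term of $G_s$ is that of the massless action (20).

## 7. Half-integer superspin

Let $j=s+\frac12$, so that $q_s=0$. Now the steps lead to $({\rm II}_s)$, where only the real superfield $H_s$ remains. It obeys

$$
\pi_+H_s=0,\qquad (E^2-Y)H_s=0 . \tag{31}
$$

Conversely, (31) implies $BZ=0$, so all equations hold when the other fields vanish. On a real transverse superfield $X=-(s+1)$, and (16) again gives (17). The theory describes exactly one multiplet (18), with the overall sign of the massless action (19).

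The coefficients that mix $H_{k-1}$ and $H'_{k-1}$ have a counterpart in components. Define angles by $p_{k-1}=\sqrt{2b}\sin\theta_k$ and $q_{k-1}=\sqrt{2b}\cos\theta_k$. Then

$$
\sin^2\theta_k=\frac{b+k}{2b}.
$$

For $b=s+1$ these coincide with the angles by which the two spin-$k$ bosons are mixed in [2]. For integer superspin $b=E$, and at large $E$ they tend to the value $\pi/4$ found there.

For half-integer superspin the flat limit is regular. Restore $\mu$, assign mass dimension one to $W$, and let $\mu\to0$ at fixed $M=\mu E$. In (24) and (26) this replaces $t_k$ by $M$ and $a^2-Y$ by $M^2+\frac18\Delta$, and leaves $p_k$, $q_k$ and $b$ unchanged. Write the constrained superfields in terms of unconstrained prepotentials. No inverse power of $\mu$ occurs, so gauge invariance survives by continuity.

The two steps of Section 5.2 survive as well. The second is algebraic. In the first, varying (26) gives $\int\delta G_k\,Z_k^+=0$, which makes $Z_k^+$ transverse without any use of projectors. One is left with a real transverse $H_s$ obeying $(\Box-M^2)H_s=0$.

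## 8. Partially massless supermultiplets

### 8.1 Splitting of the action

For $0<E<j$ some links are imaginary, but a real form of the action exists. In (24) and (26), every term that connects two multiplets contains exactly the product of the links between them.

Write each imaginary link as $\iota$ times a real number, where $\iota^2=-1$ and $\iota$ commutes with everything, including $C$. Multiply the fields and the parameter of each multiplet by $\iota^N$, where $N$ counts the imaginary links between that multiplet and the top. Then $\iota$ disappears from (24) and (26), at the price of some signs. All the steps above respect this grading. So Sections 6 and 7 remain valid, with non-unitary multiplets, whenever no link inside the tower vanishes.

For $E>0$, a link inside the tower vanishes precisely when

$$
E=j,\ j-1,\ j-2,\ \dots \tag{32}
$$

It is the link between the multiplets $E$ and $E-\frac12$, and the action splits into two separately invariant parts:

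$$
S=S_{\rm up}\big[E,E+\tfrac12,\dots,j\big]+S_{\rm low}\big[0,\tfrac12,\dots,E-\tfrac12\big]. \tag{33}
$$

By (21), $S_{\rm low}$ is, up to sign, the massive action for superspin $E-\frac12$ with $E$ replaced by $j+\frac12$. This is the Goldstone multiplet. For $E=j$, $S_{\rm up}$ is the massless action (19) or (20).

We now show that, locally in space-time, the solutions of $S_{\rm up}$ modulo gauge transformations are the on-shell superfields (29) or (31), modulo transformations generated by one on-shell superfield of superspin $E-\frac12$. This is the partially massless supermultiplet of depth $j+1-E$, where depth 1 is the massless case [5, 12].

### 8.2 Polynomial identities

Put

$$
f_k=Y-(k+\tfrac12)^2,\qquad f_{k+1/2}=X^2-(k+1)^2,\qquad P_r=f_0f_{1/2}\cdots f_r .
$$

Then

$$
P_k=0\ \text{on }U_k,\qquad P_{k+1/2}=0\ \text{on }V_k,\qquad (X-k-1)P_k=0\ \text{on imaginary superfields of level }k. \tag{34}
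$$

These follow by induction from $f_0=0$ on $U_0$. By (13) and (14),

$$
\begin{aligned}
f_{k+1/2}&=-(k+1)^2\,\pi_-C\pi_+C&&\text{on }V_k,\\
f_{k+1}&=-T^2&&\text{on }U_{k+1},\\
X-k-1&=-(k+1)(1-C)\pi_+&&\text{on imaginary superfields}.
\end{aligned}
$$

The first and third operators pass through $U_k$, and the second through $V_k$. By (15), the preceding polynomial can be moved to that intermediate space, where it vanishes.

We shall have to solve two inhomogeneous equations:

$$
(b+X)g=f\ \text{ on }U_l\quad(b>l),\qquad (a^2-Y)\gamma=f\ \text{ on }V_{l-1}\quad(a>l-\tfrac12). \tag{35}
$$

For the first, substitute $Y=\mathbb Q+\frac54-X^2$ in $P_l=0$ and divide by $b+X$ with remainder. This gives $(b+X)F=h(\mathbb Q)$ on $U_l$, with polynomials $F$ and $h$. The inequality $b>l$ ensures that $h\ne0$. It is then enough to solve $h(\mathbb Q)\chi=f$ and put $g=F\chi$. This is a sequence of Klein–Gordon equations, which are locally solvable, as in any Lorenz-type gauge fixing.

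For the second equation, substitute $X^2=\mathbb Q+\frac54-Y$ in $P_{l-1/2}=0$ and divide by $a^2-Y$ in the same way.

### 8.3 The spectrum

**Half-integer superspin, $E=a=l+\frac12$.** Here $t_l=0$, and the lowest parameter is $g_l$. By (35) we can use it to set $u_l^+=0$. For $l=0$ this is already $({\rm II}_0)$.

For $l>0$, eq. (27) gives $(b+X)\Gamma_{l-1}=0$. By (34), the polynomial $\prod_{k<l}f_k$ in $Y$ then annihilates $\Gamma_{l-1}$. It has no common root with $T^2=a^2-Y$. Hence $\Gamma_{l-1}=T^2h(Y)\Gamma_{l-1}$ for some polynomial $h$. The parameter $g_l=-Th(Y)\Gamma_{l-1}$ removes $\Gamma_{l-1}$ and preserves $u_l^+=0$.

We have reached $({\rm II}_l)$, and the steps of Section 5.2 lead to (31). The residual parameters obey

$$
Tg_l=0,\qquad (b+X)g_l=0 .
$$

These are the conditions (29) for superspin $l$, with $E$ replaced by $j+\frac12$.

**Integer superspin, $E=b=l$.** Here $q_{l-1}=0$, and the lowest parameter is $\gamma_{l-1}$. By (35) we can use it to set $w^-_{l-1}=0$. Then (28) gives $(a^2-Y)H'_{l-1}=0$.

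By (34), the polynomial $(X-l)\prod_{k<l-1}f_{k+1/2}$ in $X$ annihilates $iH'_{l-1}$. It has no common root with $B^2=l+X$. Hence $iH'_{l-1}=B^2h(X)\,iH'_{l-1}$ for some polynomial $h$. The parameter $\gamma_{l-1}=-Bh(X)\,iH'_{l-1}$ is transverse because $q_{l-1}=0$. It removes $H'_{l-1}$ and preserves $w^-_{l-1}=0$.

We have reached $({\rm I}_l)$, and the same steps lead to (29). The residual parameter $\gamma_{l-1}$ is real and transverse, and obeys $(a^2-Y)\gamma_{l-1}=0$. These are the conditions (31) for superspin $l-\frac12$, with $E$ replaced by $j+\frac12$.

In both cases every such residual parameter generates a solution that obeys the starting condition, $({\rm II}_l)$ or $({\rm I}_l)$. The steps of Section 5.2 then determine the higher parameters uniquely:

$$
\gamma_k=\frac{b\,g_k+(k+1)\bar g_k}{p_kq_k},\qquad g_{k+1}=-\frac{T\gamma_k}{t_{k+1}} . \tag{36}
$$

The surviving superfield transforms as $\delta H_s=p_s\,{\rm Re}\,g_s$ or $\delta G_s=T\gamma_{s-1}$. This proves the statement of Section 8.1.

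## Conclusion

Every massive $N=1$ supermultiplet with $j>0$ in $AdS_4$ has a gauge invariant off-shell action built from the known massless multiplets. Integer and half-integer superspins are described by one formula and differ only in which of the numbers $a$ and $b$ carries the mass. The same formula gives off-shell actions for the partially massless supermultiplets.

We have treated only the free theory. We have also taken the flat limit only for half-integer superspin. For integer superspin the coefficient $b=M/\mu$ diverges, so the action has no flat limit in the present variables.
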